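# Langlands duality for real Hitchin fibres across the discriminant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biswas, García-Prada and Hurtubise proved that smooth degree zero Hitchin fibres for Langlands dual groups have the same number of real components. For $SL_n/PGL_n$ and $GL_n$ we extend this duality to all integral spectral curves, with arbitrary singularities. The two real loci have isomorphic $\mathbb Z/2$-graded complex homology up to a shift, both fibrewise and over the whole elliptic locus. The number of real components of an $SL_n$ or $GL_n$ fibre equals the top Betti number of the dual real fibre. For smooth fibres we also determine, for every semisimple group and every degree, whether real points exist and how many components they form.

## 1. Introduction

Let $X$ be a compact Riemann surface of genus $g\ge2$, with canonical bundle $K$ and an anti-holomorphic involution $\tau_X$. A real structure $\sigma$ on a complex reductive group $G$ gives anti-holomorphic involutions
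$$(E,\phi)\mapsto(\tau_X^*\sigma(E),\pm\tau_X^*\sigma(\phi))$$
of the moduli space of $G$-Higgs bundles. The two signs are conjugate under $\phi\mapsto i\phi$.

### Previous results

Let $G$ be simple and let $b$ be a real point of the Hitchin base off the discriminant. The degree zero fibres over $b$ for $G$ and ${}^LG$ are dual abelian varieties [DP]. The main theorem of Biswas, García-Prada and Hurtubise [BGH] gives a perfect pairing between the component groups of their real loci. Thus the two fibres have equally many real components, if they have real points. The same paper observes that the components of the full real moduli spaces do not match.

Baraglia and Schaposnik counted the real components of smooth fibres for $GL_n$ and $SL_2$ [BS1], and discussed the expected duality of these fixed loci in [BS2]. For the components of the full real locus for $GL_n$, see [CC].

Over $\mathbb C$, duality is known for singular fibres. For integral spectral curves it is due to Arinkin for $GL_n$ [A], and to Franco–Hanson–Ruano and Groechenig–Shen for $SL_n/PGL_n$ [FHR, GS]. Larsen [L] draws cohomological consequences, and Toda [To] treats some reducible spectral curves. These results do not concern real loci. I know of no earlier duality theorem for real loci of singular Hitchin fibres, and no count of real components for general $G$.

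### New results

We consider Hitchin systems $h:M\to B$ and $h':M'\to B$, with $N=\dim B$. They carry involutions $\tau$ and $\tau'$, and a finite group $F$ acts on $M'$. There are three cases.

**(a) $SL_n$ and $PGL_n$.** Here $B$ is the elliptic locus, where the spectral curve is integral. The space $M=M'$ is the $SL_n$ moduli space over $B$, and $F=\operatorname{Jac}(X)[n]$. So $[M'/F]$ is the degree zero $PGL_n$ moduli stack. The involutions $\tau,\tau'$ are, in either order,
$$\rho_1(E,\phi)=(\overline{\tau_X^*E},\ \overline{\tau_X^*\phi}),\qquad \rho_2(E,\phi)=(\overline{\tau_X^*E}^{\,\vee},\ \overline{\tau_X^*\phi}^{\,T}).$$
These represent all inner classes of real structures on $SL_n$.

**(b) $GL_n$.** This is the same for degree zero $GL_n$-Higgs bundles, with $F=1$.

**(c) Any simple $G$.** Here $B$ is the complement of the discriminant, $M$ and $M'$ are the degree zero spaces for $G$ and ${}^LG$, and $F=1$. As in [BGH], $\tau'$ is dual to $\tau$: it preserves the zero section and acts on period lattices by the transpose of $\tau$.

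For $\Omega\subset B(\mathbb R)$ write $M_\Omega=h^{-1}(\Omega)$, and likewise $M'_\Omega$. Put
$$\mathcal R_\Omega=M_\Omega^\tau,\qquad \mathcal R'_\Omega=\{(y,\gamma)\in M'_\Omega\times F\tau' : \gamma y=y\}/F,$$
where $F$ acts on $F\tau'$ by conjugation. A point of $\mathcal R'_\Omega$ is a point of $[M'/F]$ together with an isomorphism to its conjugate. Wherever $F$ acts freely, $\mathcal R'_\Omega$ is the ordinary real locus of $M'_\Omega/F$. Homology has complex coefficients, and $b_i=\dim H_i$.

**Theorem A.** *In cases (a), (b) and (c) the following hold.*

1. *For every $\Omega\subset B(\mathbb R)$ that is open or compact semialgebraic, there is an isomorphism*
$$\Phi_\Omega:H_*(\mathcal R_\Omega)\xrightarrow{\ \sim\ }H_*(\mathcal R'_\Omega).$$
*It shifts the parity of degrees by $N$ and is compatible with inclusions of the sets $\Omega$.*
2. *For every $b\in B(\mathbb R)$, the map $\Phi_b$ takes $H_0$ onto $H_N$. In particular*
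$$\#\pi_0(\mathcal R_b)=b_N(\mathcal R'_b).$$
3. *If $F$ acts freely on $M'_b$, then also $\#\pi_0(\mathcal R'_b)=b_N(\mathcal R_b)$.*
4. *Let $y$ be a smooth point of $M'_b$ fixed by some $\gamma\in F\tau'$. The Poincaré line bundle $\mathcal P_y$ on $M_b$ has a holomorphic hermitian isomorphism $\mathcal P_y\cong\overline{\tau^*\mathcal P_y}^{\,\vee}$, unique up to a real scalar. Its sign is a function $\operatorname{sgn}_y:\pi_0(\mathcal R_b)\to\{\pm1\}$. As $y$ varies, these functions span $H^0(\mathcal R_b)$.*

The theorem of [BGH] is the case of a single smooth fibre. There both real loci are unions of $N$-tori, so $b_N=b_0$. Moreover $\mathcal P_y$ is flat with holonomy $e^{2\pi i\langle y,\cdot\rangle}$. For anti-invariant periods $\lambda,\lambda^\vee$, and with $\operatorname{sgn}_y(0)=1$, this gives
$$\operatorname{sgn}_{\lambda^\vee/2}(\lambda/2)=(-1)^{\lambda^\vee(\lambda)},$$
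which is their pairing. On singular fibres the numbers of components can differ (Example 6), so the top Betti number in (2) is needed.

The second theorem removes the assumptions on degree and on real points, and computes the number of components. The finite groups $\Pi^\pm,D^\pm$ and maps $\delta^\pm$ in it are written down in §6. They depend only on $(G,\sigma)$, the cameral cover along the real circles, and the parity of $g$.

**Theorem B.** *Let $G$ be connected semisimple with any real structure $\sigma$, and let $\mu$ be the kernel of its universal cover. Let $b$ be real and off the discriminant. The degree zero fibre $A$ has a real point, and there is an exact sequence*
$$\Pi^-\xrightarrow{\delta^-}D^-\to\pi_0(A^\tau)\to\Pi^+\xrightarrow{\delta^+}D^+ .$$
*The fibre of degree $c\in\mu$ has a real point if and only if $(1+\sigma)c=0$ and $[c]\in\operatorname{im}\delta^+$. It then has exactly $|\ker\delta^+|\cdot|\operatorname{coker}\delta^-|$ real components.*

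We prove nothing about non-integral spectral curves, or about singular fibres outside type A. However, the proof of Theorem A applies whenever there is a Poincaré sheaf as in §2.

**Method.** The Poincaré sheaf carries a hermitian form. This lifts its K-theory class to one that is equivariant for the anti-holomorphic involutions, and we then localize to the fixed points. Comparing forms with equivariant K-theory is an idea from Karoubi–Schlichting–Weibel [KSW]. Equivariant T-duality for circle bundles is due to Gomi [Go]. Theorem B extends the classical description of real Jacobians in terms of real circles (see [GH]).

## 2. The Poincaré sheaf

The proof of Theorem A uses only the following four properties.

**(H1)** The base $B\subset\mathbb C^N$ is Zariski open and stable under conjugation. The varieties $M,M'$ are smooth, connected, quasi-projective and symplectic, of dimension $2N$. Their real structures $\tau,\tau'$ take the symplectic forms to their conjugates. The maps $h,h'$ are real, projective and flat, with connected reduced fibres. Write $M^\circ,M'^\circ$ for the loci where these maps are smooth. The group $F$ is normalized by $\tau'$, acts symplectically over $B$, and acts freely on $M'^\circ$.

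**(H2)** There is an $F$-equivariant maximal Cohen–Macaulay sheaf $\mathcal P$ on $Z=M\times_BM'$. It is a line bundle on
$$Z^\circ=(M^\circ\times_BM')\cup(M\times_BM'^\circ).$$
Its rational first Chern class vanishes on $\{x\}\times M'_b$ for $x\in M^\circ_b$, and on $M_b\times\{y\}$ for $y\in M'^\circ_b$.

**(H3)** The Fourier–Mukai functor $D^b(M)\to D^b_F(M')$ with kernel $\mathcal P$ is an equivalence.

**(H4)** There is an $F$-equivariant isomorphism $\overline{(\tau\times\tau')^*\mathcal P}\cong\mathcal P^\vee$, where $\mathcal P^\vee=\mathcal Hom(\mathcal P,\mathcal O_Z)$.

By (H1), $Z$ is a local complete intersection and $Z\setminus Z^\circ$ has codimension at least two. So maps between maximal Cohen–Macaulay sheaves extend uniquely from $Z^\circ$. With (H2) this gives
$$\operatorname{End}(\mathcal P)=\mathcal O(Z)=\mathcal O(B).\tag{1}$$

The inverse of the functor in (H3) is its adjoint, whose kernel $\mathcal Q$ is a shift of $\mathcal P^\vee$. The adjunction maps come from maps of kernels. Hence the convolutions $\mathcal P*\mathcal Q$ and $\mathcal Q*\mathcal P$ are the identity kernels.

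**Proposition 1.** *Properties (H1)–(H4) hold in cases (a), (b) and (c).*

*Proof.* Each involution takes the Hitchin symplectic form $\omega$ to $\pm\bar\omega$. We rescale $\omega$ to make the sign positive. Fix a theta characteristic $\Theta$ with $\overline{\tau_X^*\Theta}\cong\Theta$; one always exists [At, GH].

In case (c), $M$ and $M'$ are dual abelian schemes [DP], and the zero sections are real (see §6). Let $\mathcal P$ be the Poincaré bundle, so that (H3) is Mukai's theorem. The map $\tau\times\tau'$ preserves $c_1(\mathcal P)$ on fibres. The two sides of (H4) therefore have the same fibrewise Chern class. Both are trivial along the two zero sections, so they are isomorphic.

In cases (a) and (b), let $p:S_b\to X$ be the spectral curve, and let $\bar J\to B$ be the degree zero compactified Jacobian. The correspondence
$$\mathcal G\mapsto p_*\mathcal G\otimes\Theta^{n-1}$$
identifies $M$ with $\bar J$ in case (b). In case (a) it identifies $M$ with the zero fibre of the norm map $\bar J\to\operatorname{Jac}(X)$, and $M\times\operatorname{Jac}(X)\to\bar J$ is a finite étale cover.

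The fibres of $\bar J$ are integral, and their smooth points are the line bundles [MRV]. The Hitchin fibres are connected, since the generic one is. Suppose $L\in\operatorname{Jac}(X)$ and $p^*L$ is trivial. Then $L\otimes\bigoplus_{i=0}^{n-1}K^{-i}$ has a nonzero section, so $L$ is trivial. Thus $F$ acts freely on $M'^\circ$, and (H1) holds.

Arinkin's sheaf $\bar P$ on $\bar J\times_B\bar J$ is the maximal Cohen–Macaulay extension of the Poincaré line bundle, which is defined whenever one argument is locally free. It induces a derived equivalence [A, Theorems A and C, in families]. Let $\mathcal P=\bar P|_Z$. In case (a), $Z$ is regularly embedded, so $\mathcal P$ is again maximal Cohen–Macaulay. By [GS, §4], it has an $F$-linearization for which (H3) holds. The line bundles in (H2) deform to the trivial bundle because generalized Jacobians are connected.

It remains to check (H4). Under the spectral correspondence, $\rho_1$ is conjugation of sheaves. By duality for $p$, we have $\rho_2=\nu\rho_1$, where $\nu(\mathcal G)=\mathcal G^\vee$. The construction of $\bar P$ commutes with conjugation, and
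$$(1\times\nu)^*\bar P\cong(\nu\times1)^*\bar P\cong\bar P^\vee$$
by [A, §6]. No twist from the base occurs, as $\operatorname{Pic}B=0$. This gives (H4) non-equivariantly on $Z^\circ$, hence on $Z$.

By (1), two $F$-linearizations of $\mathcal P$ differ by a character. Twisting by a character preserves (H3). Choose the linearization that is trivial on $\mathcal P|_{\{\mathcal O\}\times_BM'}\cong\mathcal O_{M'}$. Both sides of (H4) are then normalized in this way, so the isomorphism is equivariant. ∎

## 3. Hermitian complexes and equivariant K-theory

Let $\widehat F=F\rtimes\langle t\rangle$, with $t^2=1$, act on a manifold $Y$. Let $Z\subset Y$ be closed and invariant. In this section bundles are continuous complex vector bundles. The theory $K_{\widehat F}$ is ordinary equivariant K-theory, in which all of $\widehat F$ acts complex *linearly* on fibres.

For an $F$-bundle $E$, let $E^*$ be the $F$-bundle whose fibre at $w$ consists of the antilinear forms on $E_{tw}$. For a complex, put $(E^*)^i=(E^{-i})^*$, with differential $d^*$ and no signs. This is isomorphic to the usual signed dual, and $E^{**}=E$.

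A *hermitian complex* is a bounded complex $E$ of $F$-bundles, exact off $Z$, with an equivariant chain homotopy equivalence $\psi:E\to E^*$ such that $\psi^*=\psi$. We view $\psi$ as a family of sesquilinear forms on $E_w\times E_{tw}$. We call it *strict* if it is an isomorphism. Recall that a fibrewise exact bounded complex of $F$-bundles is contractible.

**Lemma 2.** *A hermitian complex has a class $\xi(E,\psi)\in K_{\widehat F}(Y,Y\setminus Z)$ with the following properties.*

1. *It restricts to $[E]\in K_F(Y,Y\setminus Z)$.*
2. *It depends only on the isometry class of $(E,\psi)$ in the homotopy category.*
3. *It commutes with pullback, and $\xi(L\otimes E)=\xi(L)\xi(E)$ for a hermitian line bundle $L$. Here $\xi(L)\in K_{\widehat F}(Y)$ is $L$, with $t$ acting over its fixed points by the sign of the form.*
4. *If $\gamma=ft$ is an involution, the restriction of $\xi(E,\psi)$ to $\langle\gamma\rangle$ is the class of the form $\psi(v,f^{-1}v')$ on $E_w\times E_{\gamma w}$.*

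*Proof. The strict case.* Choose an $F$-invariant metric making the $E^i$ orthogonal, and write $\psi(v,v')=\langle S_0v,v'\rangle$. Then $S_0$ is an invertible self-adjoint linear map covering $t$. It satisfies $S_0f=(tft)S_0$ for $f\in F$.

Put $S=|S_0|^{-1}S_0$, where $|S_0|=(S_0^2)^{1/2}$, and replace the metric by $\langle|S_0|\cdot,\cdot\rangle$. Then $S$ is a unitary involution and $\psi(v,v')=\langle Sv,v'\rangle$. It extends the action of $F$ to $\widehat F$, and $SE^i=E^{-i}$.

As $\psi$ is a chain map, $Sd=d^\dagger S$, where $d^\dagger$ is the metric adjoint. So
$$d+d^\dagger:E^{\rm even}\to E^{\rm odd}$$
is $\widehat F$-equivariant. It is invertible off $Z$, and we let $\xi$ be its class. The space of metrics is convex, so the choice of metric does not matter.

*The general case.* We use an explicit form of algebraic surgery (compare [Ba]). On $U=E^0\oplus(E^1)^*$ consider the hermitian form
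$$q:U\to U^*,\qquad q(v,\lambda)=(\psi v+d^*\lambda,\ dv).$$
Up to the sign of one component, this is a differential in the exact complex $\operatorname{Cone}(\psi)$. So $q$ has constant rank, and $V=U/\ker q$ is a bundle with a nondegenerate form. Define
$$\widetilde E=[\cdots\to(E^2)^*\to(E^1)^*\to V\to E^1\to E^2\to\cdots].$$
The two middle maps are $\lambda\mapsto[0,\lambda]$ and $[v,\lambda]\mapsto dv$. They are adjoint, so $\widetilde E$ has a strict hermitian form.

Define $j:E\to\widetilde E$ to be the identity in positive degrees, $v\mapsto[v,0]$ in degree zero, and $\psi$ in negative degrees. It is a chain map because $q(dv,0)=q(0,\psi v)$ for $v\in E^{-1}$. It pulls the form back to $\psi$. The quotient of $\operatorname{Cone}(j)$ by the cone of the identity of $E^{>0}$ is
$$\cdots\to E^{-1}\oplus(E^2)^*\to U\to V\to0.$$
This is a canonical truncation of $\operatorname{Cone}(\psi)$, hence exact. So $j$ is a homotopy equivalence, and it is an isomorphism if $\psi$ is strict. Set $\xi(E,\psi)=\xi(\widetilde E)$. This proves (1).

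The construction is additive, vanishes on exact complexes, and commutes with pullback. Applying it on $Y\times[0,1]$ shows that it is constant along paths of forms.

Now let $k:E\to E'$ be a homotopy equivalence with $k^*\psi'k\simeq\psi$. The map
$$E\to E'\oplus\operatorname{Cone}(1_E)$$
given by $k$ and the inclusion is fibrewise injective, with contractible quotient $C$. Hence $E\oplus C\cong E'\oplus\operatorname{Cone}(1_E)$. Under this isomorphism $\psi\oplus0$ and $\psi'\oplus0$ are chain homotopic. The segment joining them consists of hermitian homotopy equivalences, which proves (2).

Properties (3) and (4) are immediate for strict complexes, and follow in general from (2). ∎

## 4. Proof of Theorem A(1)

Choose $\epsilon\in\{0,1\}$ so that $N+\epsilon=2m$ is even. Put
$$M''=M'\times\mathbb C^\epsilon,\qquad Y=M\times M'',\qquad t=\tau\times\tau'\times\text{conjugation}.$$
Identify $M'$ with $M'\times0$, and write $\Gamma=\widehat F/F\cong\mathbb Z/2$. Then $Z\subset Y$ is cut out by the regular sequence
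$$s(x,y,z)=(h(x)-h'(y),\,z)\in\mathbb C^{2m}.$$
Let $E$ be a bounded complex of $F$-equivariant algebraic vector bundles on $Y$ representing $\mathcal P[-m]$.

**Lemma 3.** *There is an isomorphism $\psi:E\to E^*$ in $D^b_F(Y)$ with $\psi^*=\psi$.*

*Proof.* The sheaf $\mathcal P$ is maximal Cohen–Macaulay and $Z$ has trivial normal bundle. Hence
$$R\mathcal Hom_Y(\mathcal P[-m],\mathcal O_Y)\cong\mathcal P^\vee[-m].$$
So (H4) gives some isomorphism $\psi_0:E\to E^*$.

By (1), $\psi_0^*=u\psi_0$ with $u\in\mathcal O(B)^\times$. Dualizing again gives $u\bar u=1$, where $\bar u(b)=\overline{u(\bar b)}$. The group $\mathcal O(B)^\times/\mathbb C^\times$ is free abelian on the irreducible hypersurfaces in $\mathbb C^N\setminus B$, which $\Gamma$ permutes. Its first cohomology vanishes, as does $H^1(\Gamma,\mathbb C^\times)$. Therefore $u=v/\bar v$ for a unit $v$. Take $\psi=v\psi_0$. ∎

Extend scalars to continuous functions. This sheaf of rings is fine, so derived morphisms between bounded complexes of bundles become homotopy classes of chain maps. Represent $\psi$ by an equivariant chain map and average it with its adjoint. Lemma 2 gives a class
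$$\xi\in K_{\widehat F}(Y,Y\setminus Z).$$

Let $\Omega$ be compact semialgebraic. All the pairs below then have finite equivariant CW type, by semialgebraic triangulation. The restriction of $\xi$ to $M_\Omega\times M''$ is supported in $M_\Omega\times M'_\Omega$. Slant product with $\xi$ therefore defines an $R(\Gamma)$-linear map
$$\Xi:K^\Gamma_*(M_\Omega)\to K_{\widehat F}^{-*}(M'',M''\setminus M'_\Omega).$$

**Lemma 4.** *The map $\Xi$ has finite kernel and cokernel.*

*Proof.* First forget $t$. By Poincaré–Lefschetz duality on $M$ and Bott periodicity in $\mathbb C^\epsilon$, the slant product becomes, up to sign,
$$K^*(M,M\setminus M_\Omega)\to K_F^*(M',M'\setminus M'_\Omega),\qquad \alpha\mapsto p_{2!}(p_1^*\alpha\cdot[\mathcal P]).\tag{2}$$
The kernel $\mathcal Q$ is also supported on $Z$. After taking $F$-invariants, it defines a map in the opposite direction.

The comparison map from algebraic to topological equivariant K-theory with supports commutes with pullback, products, and pushforward that is proper on supports [BFM, Th]. So the two composites are given by the classes of $\mathcal Q*\mathcal P$ and $\mathcal P*\mathcal Q$, and are identities. Thus (2) is an isomorphism. This is the argument of [BKR, §10]; see also [GS].

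Now let $Q$ be the mapping cone of $M''\setminus M'_\Omega\to M''$. The $\Gamma$-spectrum
$$\mathbf E=\operatorname{Map}(Q,KU_{\widehat F})^F$$
is a module over $KU_\Gamma$ by inflation (see [S, §6.4] for the ring structures). The class $\xi$ is a $\Gamma$-map $(M_\Omega)_+\to\mathbf E$. It extends to a module map
$$KU_\Gamma\wedge(M_\Omega)_+\to\mathbf E.$$
This induces $\Xi$ on $\Gamma$-equivariant homotopy groups, and (2) on underlying homotopy groups. So its cofibre $\mathbf C$ is non-equivariantly contractible.

Let $\chi$ be the complex sign representation of $\Gamma$. Its unit circle is a free $\Gamma$-complex, so $\mathbf C\to S^\chi\wedge\mathbf C$ is an equivalence. By equivariant Bott periodicity, the Euler class $1-\chi$ acts invertibly on $\pi_i^\Gamma\mathbf C$. Since $(1-\chi)^2=2(1-\chi)$, multiplication by $2$ is invertible there. The group $\pi_i^\Gamma\mathbf C$ is finitely generated, so it is finite. ∎

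Tensor $\Xi$ with $\mathbb C$ and restrict to the summand on which $\chi=-1$. On the source, free cells contribute nothing to this summand. It is therefore
$$K_*(M_\Omega^\tau)\otimes\mathbb C\cong H_*(\mathcal R_\Omega).$$

For the target we use the Atiyah–Segal decomposition [AS]. For a finite group $H$ and a finite $H$-CW pair $(C,C_0)$, the equivariant Chern characters $\operatorname{ch}_\gamma$ give a natural multiplicative isomorphism
$$K_H^*(C,C_0)\otimes\mathbb C\cong\Big(\bigoplus_{\gamma\in H}H^*(C^\gamma,C_0^\gamma)\Big)^H.$$
A representation acts on the summand $\gamma$ by its character at $\gamma$. Since $\gamma$ acts trivially on its own fixed set, we obtain an isomorphism
$$H_*(\mathcal R_\Omega)\xrightarrow{\ \sim\ }\Big(\bigoplus_{\gamma\in F\tau'}H^*(M''^\gamma,M''^\gamma\setminus M'^\gamma_\Omega)\Big)^F.\tag{3}$$
By multiplicativity, its $\gamma$-component is slant product with
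$$c_\gamma=\operatorname{ch}_\gamma(\xi)\in H^{\rm even}(Y^\gamma,Y^\gamma\setminus Z).$$
So (3) preserves parity and is natural in $\Omega$.

The real part of the symplectic form of $M'$ is an $\widehat F$-invariant real symplectic form. Each $M'^\gamma$ is therefore a symplectic submanifold. Its components have even dimension and are oriented compatibly with $F$.

Apply Poincaré–Lefschetz duality on $M''^\gamma=M'^\gamma\times\mathbb R^\epsilon$. It identifies the target of (3) with $H_*(\mathcal R'_\Omega)$, shifting parity by $\epsilon\equiv N$. This defines $\Phi_\Omega$ for compact semialgebraic $\Omega$. For open $\Omega$, take the direct limit over its compact semialgebraic subsets. ∎

## 5. Components: proof of Theorem A(2)–(4)

We first compute $c_\gamma$ along local sections. Let $\gamma\in F\tau'$ be an involution, acting on $M$ through $\tau$. Let $U\subset B$ be a small ball with real centre. Let $Y_1$ be either
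$$M_U\times\Delta'\times\mathbb C^\epsilon\qquad\text{or}\qquad\Delta\times M'_U\times\mathbb C^\epsilon,$$
where $\Delta'$ or $\Delta$ is a $\gamma$-invariant holomorphic section over $U$. Such sections pass through every fixed point of $M'^\circ$ or $M^\circ$.

The intersection $Z_1=Z\cap Y_1$ is a copy of $M_U$ or $M'_U$, respectively. Projection to that factor is an equivariant holomorphic retraction $r:Y_1\to Z_1$.

**Lemma 5.** *The line bundle $L=\mathcal P|_{Z_1}$ has a nondegenerate holomorphic hermitian form such that, on $Y_1^\gamma$,*
$$c_\gamma=r^*\big(\operatorname{sign}(L)\,e^{c_1(L)}\big)\cdot s^*\theta$$
*for some $\theta\in H^{2m}(\mathbb R^{2m},\mathbb R^{2m}\setminus0)$.*

*Proof.* Let $\operatorname{Kos}$ be the Koszul complex of the origin in $\mathbb C^{2m}$, placed in degrees $[-m,m]$. Wedge product, with suitable signs, is an isomorphism $\operatorname{Kos}\to\operatorname{Kos}^*$ that equals its adjoint up to sign. Multiplying by $i$ if necessary gives a strict hermitian form $\psi_{\rm Kos}$.

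We have $Z_1\subset Z^\circ$, and $s|_{Y_1}$ is a submersion. Hence $E|_{Y_1}$ and $r^*L\otimes s^*\operatorname{Kos}$ both represent $L[-m]$ in the analytic derived category of $Y_1$. Morphisms from this object to its dual are just morphisms of line bundles on $Z_1$. So the form of Lemma 2(4) equals $r^*\psi_L\otimes s^*\psi_{\rm Kos}$ in that category, for a unique isomorphism $\psi_L$. By uniqueness, $\psi_L$ is hermitian.

Lemma 2 now gives
$$\xi|_{Y_1}=r^*\xi(L)\cdot s^*\xi(\operatorname{Kos})$$
in $\langle\gamma\rangle$-equivariant K-theory. Apply $\operatorname{ch}_\gamma$, and note that $H^*(\mathbb R^{2m},\mathbb R^{2m}\setminus0)$ is concentrated in degree $2m$. ∎

**Step 1: $\Phi_b(H_0)\subset H_N$.**

Suppose first that both fibres over $b$ are smooth. Then $F$ acts freely on $M'_b$, so only involutions $\gamma$ have fixed points there. Take a section $\Delta$ through $x\in\mathcal R_b$. Since $M'_U$ retracts onto $M'_b$, (H2) gives $c_1(L)=0$. By Lemma 5, the restriction of $c_\gamma$ to $\{x\}\times M''^\gamma$ has pure degree $2m$. Its dual has degree $2N+\epsilon-2m=N$, as required.

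For general $b$, take a small closed ball $\Omega$ about $b$. By properness and semialgebraic triangulation, the inclusions $\mathcal R_b\subset\mathcal R_\Omega$ and $\mathcal R'_b\subset\mathcal R'_\Omega$ induce isomorphisms on homology.

The manifold $M^\tau$ is totally real of maximal dimension, so no nonempty open part of it lies in a proper subvariety. Every point of $\mathcal R_b$ can therefore be joined within $\mathcal R_\Omega$ to a point over which both fibres are smooth. The claim follows from the smooth case and naturality of $\Phi$.

**Step 2: $\Phi_b(H_{>0})\subset H_{<N}$.**

The set $M'^\gamma_b\setminus M'^\circ$ is the real locus of the variety $(M'_b\setminus M'^\circ)^{\gamma^2}$. As $M'_b$ is reduced, this set has dimension less than $N$. Its complement in $M'^\gamma_b$ is an $N$-manifold, which is empty unless $\gamma^2=1$.

Hence $M'^\gamma_b$ has no homology above degree $N$. Moreover, a class of degree $N$ vanishes if its local multiplicity vanishes at every $y\in M'^\gamma_b\cap M'^\circ$.

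Take a section $\Delta'$ through such a point $y$. Let $D$ be a small disc about $y$ in $(\Delta'\times\mathbb C^\epsilon)^\gamma$. It is transverse to $M'^\gamma_b$. For $\alpha\in H_*(\mathcal R_b)$, the multiplicity at $y$ of the degree $N$ part of $\Phi_b(\alpha)$ is
$$\pm\langle c_\gamma,\ \alpha\times[D,\partial D]\rangle.$$
On $\mathcal R_b\times D$ we have $r(x,d)=(x,y)$, while $s$ depends only on $d$. By Lemma 5 and (H2), the multiplicity equals
$$\lambda_y\,\langle\operatorname{sgn}_y,\alpha\rangle\tag{4}$$
for a constant $\lambda_y$. Here $\operatorname{sgn}_y\in H^0(\mathcal R_b)$ is the sign of the form on $\mathcal P_y=L|_{M_b}$. So (4) vanishes when $\alpha$ has positive degree.

**Conclusion.** The map $\Phi_b$ is an isomorphism, so both inclusions are equalities. This proves part (2).

For part (4), Lemma 5 provides the form on $\mathcal P_y$. It is unique up to a real scalar because $M_b$ is projective, connected and reduced. Suppose $\alpha\in H_0(\mathcal R_b)$ is killed by every $\operatorname{sgn}_y$. Then Step 1 and formula (4) give $\Phi_b(\alpha)=0$, so $\alpha=0$.

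For part (3), shrink $B$ to the open set over which $F$ acts freely, and replace $M'$ by $M'/F$. Then (H1)–(H4) hold with the trivial group, and are symmetric in the two spaces. Apply part (2) with their roles exchanged. ∎

**Example 6: the numbers of components can differ.** Take case (a) with $n=2$ and $\tau=\rho_1$. Let $g\ge4$, and suppose that $X$ has exactly one real circle, containing distinct points $x$ and $x'$.

Since $K^2(-2x)$ is very ample, there is a real quadratic differential $q$ with a double zero at $x$ and all other zeros simple, such that $q\le0$ on the circle near $x$ and $q(x')>0$. The spectral curve $\eta^2=q$ has one node, with conjugate branches. The torus in its generalized Jacobian is thus a circle over $\mathbb R$. So the line bundles in $\mathcal R_q$ form a compact open union of $N$-tori.

The rest of $\mathcal R_q$ has smaller dimension, and it is nonempty. Indeed, let $y'$ be a real point of the normalization over $x'$. The class $\mathcal O(x'-x)$ lies in the identity component of the real Jacobian, so it has a real square root $L$. The direct image of $\mathcal O(-y')\otimes p^*L$ from the normalization is real, is not locally free, and has trivial norm. Hence $b_0(\mathcal R_q)>b_N(\mathcal R_q)$.

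The normalization is a ramified double cover of $X$, so $\operatorname{Jac}(X)$ injects into its Jacobian. Thus $F$ acts freely on $M'_q$. Theorem A(3) now gives
$$\#\pi_0(\mathcal R_q)>\#\pi_0(\mathcal R'_q).$$

## 6. Smooth fibres for all groups and all degrees

Let $G$ be connected semisimple, with centre $Z_G$ and universal cover $\widetilde G$. Inner equivalent real structures give the same involution of the moduli space. We may thus assume that $\sigma$ preserves a pinning, with maximal torus $T$ and Weyl group $W$. We may also take the plus sign on the Higgs field.

Let $b$ be real and off the discriminant. The cameral cover $p:\widetilde X\to X$ is a smooth real curve in the total space of $K\otimes\operatorname{Lie}T$. Each nontrivial stabilizer in $W$ is generated by a reflection.

Let $J$ be the sheaf of $W$-equivariant holomorphic maps $f:p^{-1}(U)\to T$ such that $\alpha(f(y))=1$ whenever the reflection $s_\alpha$ fixes $y$. Let $\mathcal S\subset J$ be the subsheaf of locally constant maps. Its stalk is $T$ at an ordinary point, and $\ker\alpha$ at a branch point of type $\alpha$. With $\widetilde{\mathcal S}$ the same sheaf for $\widetilde G$, there is an exact sequence
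$$0\to\mu\to\widetilde{\mathcal S}\to\mathcal S\to0.$$
The real structures on $\widetilde X$ and $T$ induce involutions $\tau$ on these sheaves. From now on we write abelian groups additively.

### The finite groups

Let $R=X^{\tau_X}$. Choose a fine invariant triangulation of $X$ such that the branch points are vertices, $R$ is a subcomplex, and no simplex outside $R$ is invariant. The cochain groups $C^0(R,\mathcal S)$ and $C^1(R,\mathcal S)$ are finite products of groups $T$ and $\ker\alpha$.

Put $t=\pm\tau$. Define $\Pi^\pm$ as the group of triples
$$(z,u,a)\in Z_G\times C^0(R,\mathcal S)\times C^1(R,\mathcal S)$$
satisfying
$$(1-t)z=0,\qquad(1+t)u=z,\qquad(1-t)a=du,$$
modulo those of the form
$$\big((1+t)z',\ z'+(1-t)u',\ du'+(1+t)a'\big).$$
Thus $\Pi^\pm$ is a Tate hypercohomology group of the complex $Z_G\to C^0(R,\mathcal S)\to C^1(R,\mathcal S)$. It is finite because each term has finite Tate cohomology. Put
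$$D^\pm=\ker(1+t:\mu\to\mu)/(1-t)\mu.$$
Choose lifts $\tilde z,\tilde u,\tilde a$ with values in $Z_{\widetilde G}$ and $\widetilde{\mathcal S}$, orient $R$, and set
$$\delta^\pm(z,u,a)=\big\langle(1-t)\tilde a-d\tilde u,\ [R]\big\rangle+(g-1)(1-t)\tilde z.\tag{5}$$
The proof below shows that this is a well-defined homomorphism $\Pi^\pm\to D^\pm$.

### Proof of Theorem B

We use the abelianization theorem [DG; DP; N, §§2.4, 4]. The union over all degrees of the fibres over $b$ is naturally a torsor under $P=H^1(X,J)$. Its connected components are indexed by the degree in $\mu$, and the identity component $A$ of $P$ is an abelian variety.

The pinning gives a real principal $SL_2$ and a real Kostant slice. Rescale the isomorphism $\overline{\tau_X^*\Theta}\cong\Theta$ so that its square is the real structure of $K$. The Hitchin section built from these data then commutes with the involutions. It gives a real point of degree zero, and identifies the torsor equivariantly with $P$.

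The Hitchin section lifts to $\widetilde G$. So the degree is the connecting map $P\to H^2(X,\mu)$, and we have an equivariant exact sequence
$$0\to A\to P\to H^2(X,\mu)\to0.\tag{6}$$
Since $\tau_X$ reverses orientation, $\widehat H^0(t;H^2(X,\mu))=D^\pm$.

**Step 1: $\widehat H^0(t;P)\cong\Pi^\pm$.**

Each root is a section of $p^*K$, which has positive degree on every component of $\widetilde X$. So every reflection has a fixed point on every component. It follows that $\widetilde X$ is connected and that
$$H^0(X,\mathcal S)=H^0(X,J)=Z_G.$$
Also $H^2(X,\mathcal S)$ equals the compactly supported $H^2$ of the complement of the branch points. This is the group of coinvariants $T_W$, which vanishes since $G$ is semisimple.

The exponential identifies $J/\mathcal S$ with the sheaf of equivariant holomorphic maps to $\operatorname{Lie}T$, modulo locally constant ones. Hence the kernel and cokernel of $H^1(X,\mathcal S)\to P$ are vector spaces. This map is therefore an isomorphism on Tate cohomology.

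Consider the complex
$$Z_G\to C^0(X,\mathcal S)\to C^1(X,\mathcal S)\to C^2(X,\mathcal S).$$
Its only cohomology is $H^1(X,\mathcal S)$. Restriction to $R$ maps it onto the complex defining $\Pi^\pm$. The kernel consists of induced modules, because the simplices outside $R$ are exchanged in pairs. So restriction preserves Tate hypercohomology, which proves the claim.

Explicitly, represent a $t$-invariant class by a cocycle $a$ on $X$. Write $(1-t)a=du$ and put $z=(1+t)u$. Its image in $\Pi^\pm$ is $(z,u|_R,a|_R)$.

**Step 2: the degree induces $\delta^\pm$.**

Choose lifts of $a,u,z$ on $X$, and form the $\mu$-valued cochains
$$c_2=d\tilde a,\qquad c_1=(1-t)\tilde a-d\tilde u,\qquad c_0=(1+t)\tilde u-\tilde z.$$
The degree is $\langle c_2,[X]\rangle$, and
$$(1-t)c_2=dc_1,\qquad(1+t)c_1=-dc_0,\qquad(1-t)c_0=-(1-t)\tilde z.$$

Let $\kappa_2$ be the sum of one positively oriented triangle from each conjugate pair, chosen to include those on the left of the edges of $R$. Then there are integral chains $\kappa_1,\kappa_0$ with
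$$[X]=(1-\tau_X)\kappa_2,\qquad\partial\kappa_2=[R]+(1+\tau_X)\kappa_1,\qquad\partial\kappa_1=(1-\tau_X)\kappa_0.$$
Indeed, $\partial\kappa_2$ is invariant, and consequently $\partial\kappa_1$ is anti-invariant.

Modulo $(1-t)\mu$ we have $\langle tc,\kappa\rangle\equiv\langle c,\tau_X\kappa\rangle$ for every cochain $c$ and chain $\kappa$. Therefore
$$\begin{aligned}\langle c_2,[X]\rangle&\equiv\langle dc_1,\kappa_2\rangle\\&\equiv\langle c_1,[R]\rangle-\langle dc_0,\kappa_1\rangle\\&\equiv\langle c_1,[R]\rangle+\deg(\kappa_0)\,(1-t)\tilde z.\end{aligned}$$

If $R\ne\emptyset$, evaluate $(1-t)c_0$ at a real vertex. This gives $(1-t)\tilde z\equiv0$, so its coefficient is irrelevant.

If $R=\emptyset$, then modulo $2$ the passage from $\kappa_i$ to $\kappa_{i-1}$ is the connecting map in the transfer sequence of $X\to X/\tau_X$. That map is cap product with $w_1(X/\tau_X)$. On a closed surface $w_1^2$ is the Euler characteristic modulo $2$, so $\deg\kappa_0\equiv g-1\pmod2$. The class of $(1-t)\tilde z$ lies in $D^\pm$, which is killed by $2$. In both cases we obtain (5).

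**Step 3: conclusion.**

Take Tate cohomology of (6), using $\widehat H^{-1}(\tau;\cdot)=\widehat H^0(-\tau;\cdot)$ and $\widehat H^0(\tau;A)=\pi_0(A^\tau)$. This gives the exact sequence of the theorem.

Norms in $H^2(X,\mu)$ lift to norms in $P$. So an invariant degree $c$ lifts to $P^\tau$ exactly when $[c]\in\operatorname{im}\delta^+$. In that case the real locus of degree $c$ is a translate of $A^\tau$, and the count follows. ∎

**Corollary 7.** *Suppose that $X$ has no real points, and write $\widehat H^0$ for Tate cohomology of $\sigma$. For every real $b$ off the discriminant, the fibre of degree $c\in\mu$ behaves as follows.*

| | has real points if and only if | number of real components, if any |
|---|---|---|
| $g$ odd | $c\in(1-\sigma)\mu$ | $\#\widehat H^0(Z_G)\cdot\#\widehat H^0(\mu)$ |
| $g$ even | $c\in(1-\sigma)Z_{\widetilde G}$ | $\#\widehat H^0(Z_{\widetilde G})$ |

*Proof.* Here $\Pi^\pm$ are the two Tate cohomology groups of $Z_G$. By (5), the maps $\delta^\pm$ vanish if $g$ is odd. If $g$ is even, they are the connecting maps of $0\to\mu\to Z_{\widetilde G}\to Z_G\to0$. ∎
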